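\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Rp}{\R_+}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}

\begin{document}

\title{A short proof of the linear stability of vortex columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallay and Smets proved that the three-dimensional Euler equations, linearized
at a columnar vortex with decreasing vorticity and decreasing Richardson
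function, generate a group of sub-exponential growth in the energy space. We
give an elementary and self-contained proof of this theorem, spectral stability
included. It rests on one integral identity of Howard's type, whose exponent is
adapted to the spectral parameter. All constants are explicit, and we find
that the norm of the group grows at most like $|t|^4$.
\end{abstract}

\section{Introduction}\label{sec1}

A columnar vortex is a steady flow of an ideal fluid in which the particles
turn around a fixed axis, at a speed that depends only on their distance to it.
The study of its small oscillations goes back to Kelvin \cite{Ke}, and the
classical criteria of Rayleigh \cite{Ra1,Ra2} exclude unstable modes that are
planar or axisymmetric. General perturbations are harder to treat. For an
angular mode $m$ and a vertical wave number $k$, Howard and Gupta \cite{HG}
ruled out unstable eigenvalues when a local Richardson number, proportional to
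$k^2/m^2$, is everywhere at least $1/4$. This leaves out all modes for which
$|k/m|$ is small.

The gap was closed by Gallay and Smets in two papers, which are surveyed in
\cite{Ga}. In \cite{GS1} they exclude unstable eigenvalues by deforming the
vortex into one that meets the condition of \cite{HG}, and by analyzing the
critical layers that would appear if an eigenvalue reached the imaginary axis
on the way. In \cite{GS2} they deduce that finite energy perturbations grow
sub-exponentially. That second step needs a compactness theorem for the
pressure term, resolvent estimates in six regions of the parameter space, and
two compactness arguments for the remaining regions. We know of no other proof.
The purpose of this note is to replace both steps by a single a priori
estimate, which holds for all values of the parameters at once.

We use the setting of \cite{GS2}. In cylindrical coordinates $(r,\theta,z)$,
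the vortex has velocity $r\Omega(r)e_\theta$ and vorticity $W(r)e_z$, where
\begin{equation}\label{eq:OmW}
  W \,=\, r\Omega' + 2\Omega\,, \qquad
  \Omega(r) \,=\, \frac{1}{r^2}\int_0^r W(\tau)\,\tau\dd\tau\,.
\end{equation}
The perturbations $u = u_re_r + u_\theta e_\theta + u_ze_z$ belong to the
energy space
\[
  X \,=\, \bigl\{u \in L^2(\R^3,\C^3) \,\big|\, \div u = 0\bigr\}\,,
\]
and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ denote the norm and the inner
product of $L^2(\R^3)$. The linearized Euler equations read
$\partial_t u = Lu$, with
\begin{equation}\label{eq:Ldef}
  Lu \,=\, -\Omega\,\partial_\theta u - Ku - \nabla p\,, \qquad
  Ku \,=\, -2\Omega u_\theta\,e_r + Wu_r\,e_\theta\,.
\end{equation}
Here $\partial_\theta$ acts on the components $u_r,u_\theta,u_z$, and
$\nabla p$ is the unique square integrable gradient such that
\begin{equation}\label{eq:pressure}
  -\Delta p \,=\, \div(Gu)\,, \qquad
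  Gu \,=\, -2\Omega u_\theta\,e_r + 2(r\Omega)'u_r\,e_\theta\,.
\end{equation}
This choice gives $\div Lu = 0$, because the field
$\Omega\partial_\theta u + Ku - Gu = \Omega\partial_\theta u -
r\Omega'u_re_\theta$ is divergence-free. The domain of $L$ is
$D(L) = \{u \in X \,|\, \Omega\partial_\theta u \in L^2\}$. With
$\Rp = (0,\infty)$, the hypotheses of \cite{GS2} are as follows.

\medskip\noindent{\bf Assumption H1:} {\em $W$ is positive and of class $C^2$
on $[0,\infty)$, with $W'(0) = 0$ and $W' < 0$ on $\Rp$. Moreover
$r^3W'(r) \to 0$ as $r \to \infty$, and $\int_0^\infty W(r)\,r\dd r < \infty$.}

\medskip
By \eqref{eq:OmW} we then have $W < 2\Omega$, that is $\Omega' < 0$, on $\Rp$.
We can thus define the Rayleigh function $\Phi$ and the Richardson function $J$
by
\begin{equation}\label{eq:Jdef}
  \Phi \,=\, 2\Omega W\,, \qquad J \,=\, \Phi/\Omega'^2\,.
\end{equation}

\noindent{\bf Assumption H2:} {\em $J' < 0$ on $\Rp$, and $rJ'(r) \to 0$ as
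$r \to \infty$.}

\medskip
The Lamb-Oseen vortex $W = 2e^{-r^2}$ and the Kaufmann-Scully vortex
$W = 2(1+r^2)^{-2}$ are examples, see \cite{GS1}. We prove the following
statement.

\begin{thm}\label{thm:main}
Under assumptions H1 and H2, the operator $L$ generates a strongly continuous
group in $X$, and there is a constant $C \ge 1$ such that
\begin{equation}\label{eq:poly}
  \|e^{tL}\|_{X \to X} \,\le\, C\,(1+|t|)^4\,, \qquad t \in \R\,.
\end{equation}
In particular, for each $\epsilon > 0$ there is $C_\epsilon \ge 1$ such that
$\|e^{tL}\|_{X \to X} \le C_\epsilon\,e^{\epsilon|t|}$ for all $t \in \R$.
\end{thm}

\begin{rem}\label{rem:poly}
With the sub-exponential bound, this is \cite[Theorem~1.1]{GS2}. The existence
of a polynomial bound was left open in \cite[Remark~1.3]{GS2}. We do not claim
that the exponent $4$ is optimal.
\end{rem}

\begin{rem}\label{rem:hyp}
The proof only uses that $W \in C^1([0,\infty))$ is positive and decreasing,
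that $rW'$ is bounded, and that $J$ is nonincreasing.
\end{rem}

\begin{rem}\label{rem:normal}
Multiplying $W$ by a positive constant amounts to rescaling time, so we take
$W(0) = 2$ from now on. Then \eqref{eq:OmW} gives
\begin{equation}\label{eq:coeff}
  0 < W \le 2\Omega \le 2\,, \qquad |r\Omega'| = 2\Omega - W \le 2\,, \qquad
  |(r\Omega)'| = |W - \Omega| \le 1\,.
\end{equation}
Our estimates depend on the profile only through the number
$M = 2\|rW'\|_{L^\infty} + 14$.
\end{rem}

The idea is easiest to describe for an eigenfunction proportional to
$e^{im\theta + ikz}$, with $m \ge 1$ and with an eigenvalue $s$ such that
$\Re s > 0$. Write $\sigma = m\Omega - is = |\sigma|e^{-i\phi}$, so that the
angle $\phi \in (0,\pi)$ increases with $r$. For $0 < d \le 1/2$, the
substitution $u_r = \sigma^d v$ shows that a sum of three terms has zero
integral, and these terms have the signs of
\[
  \sin(2d\phi)\,, \qquad \sin\bigl((1-2d)\phi\bigr)\,, \qquad
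  \Bigl(\frac{k^2}{m^2}\,J - d(1-d)\Bigr)\sin\bigl((2-2d)\phi\bigr)\,.
\]
The first is positive and the second is nonnegative. In the third, each factor
changes sign at most once, from positive to negative. {\em We choose $d$ so
that the two factors change sign at the same radius.} The integrand is then
nonnegative, and the eigenfunction must vanish. A small shift of the phase
turns this argument into a uniform resolvent estimate.

Several ingredients are known. The substitution $u_r = \sigma^d v$ comes from
Howard's work on stratified shear flows \cite{Ho}; the value $d = 0$ gives
Rayleigh's identity, and $d = 1/2$ is the choice made in \cite{HG,GS2}.
Exponents for which $d(1-d)$ is the Richardson number at a critical layer
appear in Miles' study of neutral modes \cite{Mi}. Hirota and Morrison
\cite{HM} combined them with monotonicity of the Richardson number to exclude
singular neutral modes of shear flows, and H2 plays a similar role in the
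critical layer analysis of \cite{GS1}. Closest to our argument is that of
Banerjee \cite{Ba}, who compares phases in a weighted identity for unstable
modes of shear flows. His exponent varies from point to point, and in its basic
form his method requires a Richardson number at most $1/4$ everywhere, which
fails here since $J(r) \to \infty$ as $r \to 0$. What appears to be new is the
choice of the exponent and of the phase in Lemma~\ref{lem:choice}.

In Section~\ref{sec2} we construct the group and deduce Theorem~\ref{thm:main}
from an estimate on the radial velocity, Proposition~\ref{prop:main}. That
estimate is proved in Section~\ref{sec3}. No result of \cite{GS1,GS2} is used.

\section{Main steps of the argument}\label{sec2}

\subsection{The evolution group}\label{sec21}

By \eqref{eq:pressure}, the field $-\nabla p$ is the orthogonal projection of
$Gu$ onto the gradients. Thus \eqref{eq:coeff} gives
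\begin{equation}\label{eq:bounded}
  \|\nabla p\| \,\le\, \|Gu\| \,\le\, 2\|u\|\,, \qquad \|Ku\| \,\le\, 2\|u\|\,.
\end{equation}
The space $X$ is the orthogonal sum of the subspaces $X_m$, $m \in \Z$, on
which $\partial_\theta = im$. As $L$ commutes with rotations about the axis, it
restricts to an operator $L_m$ in $X_m$, which is bounded by
\eqref{eq:bounded}. For $u \in X_m$ we have the energy identity
\begin{equation}\label{eq:energy}
  \Re\langle L_mu,u\rangle \,=\, -\Re\langle Ku,u\rangle
  \,=\, -\Re\int_{\R^3} r\Omega'\,u_r\bar u_\theta\dd x\,.
\end{equation}
Hence $|\Re\langle L_mu,u\rangle| \le \|u\|^2$, and therefore
\begin{equation}\label{eq:rough}
  \|e^{tL_m}\|_{X_m \to X_m} \,\le\, e^{|t|}\,, \qquad t \in \R\,,\quad
  m \in \Z\,.
\end{equation}
Since this bound is uniform in $m$, the orthogonal sum of the groups $e^{tL_m}$
is a strongly continuous group in $X$. Its generator is the sum of the
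operators $L_m$, defined on those $u = \sum u_m$ for which
$\sum\|L_mu_m\|^2 < \infty$. By \eqref{eq:bounded} this set is $D(L)$, so the
generator is $L$.

Complex conjugation commutes with $L$ and exchanges $X_m$ and $X_{-m}$. The
reflection $u \mapsto (u_r,-u_\theta,u_z)(r,-\theta,z)$ is an isometry of $X$
that conjugates $L$ to $-L$. To prove \eqref{eq:poly}, it thus suffices to
estimate $e^{tL_m}$ for $t \ge 0$, uniformly in $m \ge 0$.

\subsection{The resolvent estimate}\label{sec22}

Fix an integer $m \ge 0$ and a number $s \in \C$ with $a := \Re s \in (0,1]$.
We set
\begin{equation}\label{eq:sigma}
  \sigma(r) \,=\, m\Omega(r) - is\,, \qquad
  \rho(r) \,=\, \max\bigl(|\sigma(r)|\,,M\bigr)\,,
\end{equation}
and note that $|\sigma| \ge a$. For $u \in X_m$, the relation $(s - L_m)u = f$
means that
\begin{equation}\label{eq:res}
  i\sigma u + Ku + \nabla p \,=\, f\,.
\end{equation}
We remove the factor $e^{im\theta}$ and take the Fourier transform in $z$,
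without changing the names of the functions. For almost every wave number
$k \neq 0$ we obtain, in the sense of distributions on $\Rp$,
\begin{equation}\label{eq:sys}
  \begin{array}{l}
  i\sigma u_r - 2\Omega u_\theta \,=\, -p' + f_r\,, \\[1mm]
  i\sigma u_\theta + Wu_r \,=\, -\frac{im}{r}\,p + f_\theta\,, \\[1mm]
  i\sigma u_z \,=\, -ikp + f_z\,,
  \end{array} \qquad\quad
  \partial_r^*u_r + \frac{im}{r}\,u_\theta + iku_z \,=\, 0\,,
\end{equation}
where $\partial_r^* = \partial_r + \frac1r$. For functions of $r$ alone, $L^2$
stands for $L^2(\Rp,r\dd r)$. The next result is proved in Section~\ref{sec3}.

\begin{prop}\label{prop:main}
Let $m \ge 0$, $k \neq 0$ and $0 < a \le 1$. If $u,f \in (L^2)^3$ and
$p \in L^2$ satisfy \eqref{eq:sys}, then
\begin{equation}\label{eq:main}
  \|u_r/\rho\|_{L^2} \,\le\, 14\,a^{-3}\,\|f\|_{L^2}\,.
\end{equation}
\end{prop}

The other two components of the velocity are controlled by the energy identity.

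\begin{cor}\label{cor:res}
If $m \ge 0$ and $a = \Re s \in (0,1]$, then
\begin{equation}\label{eq:apriori}
  \|u\| \,\le\, 40M a^{-4}\,\|(s - L_m)u\|\,, \qquad u \in X_m\,.
\end{equation}
\end{cor}

\begin{proof}
Let $f = (s - L_m)u$. We may suppose that $\|f\| < \|u\|$, since otherwise
there is nothing to prove. Then \eqref{eq:res} and \eqref{eq:bounded} give
$\|\sigma u\| \le 5\|u\|$, hence $\|\rho u\| \le (M+5)\|u\|$. As $\rho$ does not
depend on $k$, Proposition~\ref{prop:main} and Plancherel's theorem give
$\|u_r/\rho\| \le 14a^{-3}\|f\|$. Using \eqref{eq:energy}, we find
\begin{align*}
  a\|u\|^2 \,=\, \Re\langle f + L_mu,u\rangle
  \,&\le\, \|f\|\,\|u\| + 2\,\|u_r/\rho\|\,\|\rho u\| \\
  \,&\le\, \bigl(1 + 28(M+5)a^{-3}\bigr)\|f\|\,\|u\|\,.
\end{align*}
This implies \eqref{eq:apriori}, because $a \le 1$ and $M \ge 14$.
\end{proof}

\subsection{From the resolvent to the group}\label{sec23}

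The last step is the usual Plancherel argument behind the Gearhart-Pr\"uss
theorem, in a quantitative form that can be found in \cite{HS}. We give it in
full.

\begin{proof}[\bf End of the proof of Theorem~\ref{thm:main}]
Fix $m \ge 0$, and let $s$ be a point of maximal real part in the spectrum of
the bounded operator $L_m$. We have $\Re s \le 1$ by \eqref{eq:rough}. Being on
the boundary of the spectrum, $s$ is an approximate eigenvalue, so
\eqref{eq:apriori} forces $\Re s \le 0$. It follows that, for each
$a \in (0,1]$, the norm of $e^{\tau(L_m - a)}$ decays exponentially as
$\tau \to +\infty$. Also, by \eqref{eq:apriori}, the resolvent of $L_m$ has norm
at most $40Ma^{-4}$ on the line $a + i\R$.

Given $u_0 \in X_m$ and $t \ge 1$, we take $a = 1/t$ and set
$u(\tau) = e^{\tau L_m}u_0$. Let $v(\tau) = \min(\tau,1)\,e^{-a\tau}u(\tau)$ for
$\tau \ge 0$, and $v(\tau) = 0$ for $\tau < 0$. Then $v \in H^1(\R,X_m)$ and
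\[
  \partial_\tau v + (a - L_m)v \,=\, 1_{[0,1]}(\tau)\,e^{-a\tau}u(\tau)\,.
\]
Taking the Fourier transform in $\tau$, and estimating the right-hand side by
\eqref{eq:rough}, we get
\[
  \|v\|_{L^2(\R,X_m)} \,\le\, 40\,e\,Ma^{-4}\|u_0\|\,.
\]
For $\tau \in [t,t+1]$ we have $a\tau \le 2$, so \eqref{eq:rough} also gives
$\|u(t)\| \le e\|u(\tau)\| \le e^3\|v(\tau)\|$. Squaring and integrating over
that interval, we conclude that
\[
  \|e^{tL_m}u_0\| \,\le\, 40\,e^4M\,t^4\,\|u_0\|\,, \qquad t \ge 1\,.
\]
The times $t \in [0,1]$ are covered by \eqref{eq:rough}, and \eqref{eq:poly}
follows.
\end{proof}

\section{Estimates for the radial velocity}\label{sec3}

In this section $m,k,s$ and $u,p,f$ are as in Proposition~\ref{prop:main}. By
\eqref{eq:sys}, the functions $u_r$ and $p$ are locally absolutely continuous
on $\Rp$. We denote
\[
  N \,=\, m^2 + k^2r^2\,, \qquad \cA \,=\, \frac{r^2}{N}\,, \qquad
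  \hbox{so that}\quad \frac{m^2\cA}{r^2} + k^2\cA \,=\, 1\,.
\]
Since $\Im\sigma = -a$ and $\Re\sigma$ is nonincreasing, we can write
\begin{equation}\label{eq:phi}
  \sigma \,=\, |\sigma|\,e^{-i\phi}\,, \qquad \sin\phi \,=\, a/|\sigma|\,,
\end{equation}
where $\phi : \Rp \to (0,\pi)$ is {\em nondecreasing}.

\subsection{Reduction to a first order system}\label{sec31}

We first eliminate $u_\theta$ and $u_z$. The outcome is the radial equation of
\cite{HG,GS2}, written as a system so that no derivative falls on $f$.

\begin{lem}\label{lem:system}
The function $w = \sigma^{-1}\bigl(ip + mrWu_r/N\bigr)$ satisfies
\begin{equation}\label{eq:first}
  \cA\,\partial_r^*u_r \,=\, w + g_1\,, \qquad
  w' \,=\, \Bigl\{1 + \frac{mr}{\sigma}\Bigl(\frac{W}{N}\Bigr)'
  - \frac{k^2\cA\Phi}{\sigma^2}\Bigr\}u_r + g_2\,,
\end{equation}
where the source terms obey the pointwise bounds
\begin{equation}\label{eq:gbound}
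  |g_1| \,\le\, \frac{\cA^{1/2}|f|}{|\sigma|}\,, \qquad
  |g_2| \,\le\, \frac{5\,|f|}{a|\sigma|}\,.
\end{equation}
\end{lem}

\begin{proof}
We add $m/r$ times the second equation in \eqref{eq:sys} to $k$ times the
third, and use the divergence condition. This gives the first relation in
\eqref{eq:first}, with
\[
  g_1 \,=\, -\frac{\cA}{\sigma}\Bigl(\frac{m}{r}f_\theta + kf_z\Bigr)\,.
\]
Next we differentiate the equality $\sigma w = ip + m(W/N)\,ru_r$, and obtain
\[
  \sigma w' + m\Omega'w \,=\, ip' + mr\Bigl(\frac{W}{N}\Bigr)'u_r
  + \frac{mW}{r}\,(w + g_1)\,.
\]
As $ip' = \sigma u_r + 2i\Omega u_\theta + if_r$ and $W - r\Omega' = 2\Omega$,
this becomes
\[
  \sigma w' \,=\, \sigma u_r + mr\Bigl(\frac{W}{N}\Bigr)'u_r
  + 2\Omega\Bigl(iu_\theta + \frac{m}{r}\,w\Bigr) + if_r + \frac{mW}{r}\,g_1\,.
\]
The second equation in \eqref{eq:sys} says that
$\sigma(iu_\theta + mw/r) = f_\theta - k^2\cA Wu_r$. We thus arrive at the
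second relation in \eqref{eq:first}, with
\[
  g_2 \,=\, \frac{1}{\sigma}\Bigl(if_r + \frac{2\Omega}{\sigma}\,f_\theta
  + \frac{mW}{r}\,g_1\Bigr)\,.
\]
The bound on $g_1$ is the Cauchy-Schwarz inequality. The bound on $g_2$ follows
from it, using \eqref{eq:coeff} and the inequalities $m\cA^{1/2} \le r$,
$|\sigma| \ge a$, $a \le 1$.
\end{proof}

\subsection{A family of integral identities}\label{sec32}

Define $\delta \in (0,\pi/2)$ by $\sin\delta = a/M$. Given a constant
$\lambda \in [0,1]$, which will be chosen in Section~\ref{sec33}, we set
\begin{equation}\label{eq:alpha}
  d \,=\, \frac{1-\lambda}{2}\,, \qquad
  \alpha \,=\, (1-\lambda)\phi + \lambda\delta\,, \qquad
  Y \,=\, (1-d)W + 2d\,\Omega\,.
\end{equation}
We also introduce the real-valued functions
\begin{equation}\label{eq:ZH}
  Z \,=\, -mr\Bigl(\frac{Y}{N}\Bigr)' \,=\, \frac{m}{N}
  \bigl(2k^2\cA Y - rY'\bigr)\,, \qquad
  H \,=\, \cA\bigl(k^2\Phi - d(1-d)\,m^2\Omega'^2\bigr)\,.
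\end{equation}
By H1 and \eqref{eq:coeff} we have $0 < Y \le 2$ and
$0 \le -rY' \le \|rW'\|_{L^\infty} + 2$. Moreover $m/N \le 1$, because $m$ is an
integer. Therefore
\begin{equation}\label{eq:ZHbound}
  0 \,\le\, Z \,\le\, \|rW'\|_{L^\infty} + 6\,, \qquad |H| \,\le\, 4\,.
\end{equation}
Finally, let
\[
  \mu \,=\, d\,\frac{\sigma'}{\sigma}\,, \qquad
  D \,=\, \partial_r^*u_r - \mu u_r\,, \qquad
  E \,=\, \cA|D|^2 + |u_r|^2\,.
\]
Note that $D = \sigma^d\partial_r^*(\sigma^{-d}u_r)$, which is how Howard's
substitution enters. We have $\cA^{1/2}|\mu| \le d\,|r\Omega'|/|\sigma| \le 1/a$,
and the divergence condition gives $\cA^{1/2}|\partial_r^*u_r| \le |u|$. Hence
$\int_0^\infty E\,r\dd r < \infty$.

\begin{lem}\label{lem:identity}
For every $\lambda \in [0,1]$ we have
\begin{equation}\label{eq:identity}
  \biggl|\int_0^\infty e^{-i\alpha}\Bigl\{E - \Bigl(\frac{Z}{\sigma}
  + \frac{H}{\sigma^2}\Bigr)|u_r|^2\Bigr\}\,r\dd r\biggr| \,\le\,
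  \frac{7}{a}\int_0^\infty \frac{E^{1/2}|f|}{|\sigma|}\,r\dd r\,.
\end{equation}
\end{lem}

\begin{proof}
We compute the derivative of $F = re^{-i\alpha}\bar u_r\,y$, where
$y = w - \cA\mu u_r = \cA D - g_1$. By \eqref{eq:phi} and \eqref{eq:alpha} we
have $\mu - \bar\mu = -i\alpha'$, so that
\begin{equation}\label{eq:der1}
  \bigl(re^{-i\alpha}\bar u_r\bigr)' \,=\,
  re^{-i\alpha}\bigl(\bar D + \mu\bar u_r\bigr)\,.
\end{equation}
Writing $\cA\mu u_r = (\cA\mu/r)\,ru_r$ and using the first relation in
\eqref{eq:first}, we get
\[
  y' + \mu y \,=\, w' - \Bigl\{r\Bigl(\frac{\cA\mu}{r}\Bigr)'
  + \cA\mu^2\Bigr\}u_r - \mu g_1\,.
\]
Since $\cA\mu/r = md\,(W - 2\Omega)/(N\sigma)$, the expression in braces equals
\[
  d\,\frac{mr}{\sigma}\Bigl(\frac{W - 2\Omega}{N}\Bigr)'
  - d(1-d)\,\frac{\cA\,m^2\Omega'^2}{\sigma^2}\,.
\]
The second relation in \eqref{eq:first} now gives
\begin{equation}\label{eq:der2}
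  y' + \mu y \,=\, \Bigl(1 - \frac{Z}{\sigma} - \frac{H}{\sigma^2}\Bigr)u_r
  + g_2 - \mu g_1\,.
\end{equation}
Combining \eqref{eq:der1} and \eqref{eq:der2}, we obtain
\begin{equation}\label{eq:flux}
  F' \,=\, re^{-i\alpha}\Bigl\{E - \Bigl(\frac{Z}{\sigma}
  + \frac{H}{\sigma^2}\Bigr)|u_r|^2 - S\Bigr\}\,, \qquad
  S \,=\, \bar Dg_1 + \bar u_r(\mu g_1 - g_2)\,.
\end{equation}
By \eqref{eq:gbound} we have $|S| \le 7E^{1/2}|f|/(a|\sigma|)$. So
\eqref{eq:identity} follows by integrating \eqref{eq:flux}, once we know that
$F$ vanishes at $0$ and at $\infty$.

Both limits of $F$ exist, because the right-hand side of \eqref{eq:flux} is
integrable on $\Rp$. They are zero provided that
\[
  \int_0^\infty |F|\,\frac{{\rm d}r}{r} \,\le\,
  \|\cA^{1/2}u_r/r\|_{L^2}\,\|\cA^{-1/2}y\|_{L^2}
\]
is finite. The second factor is finite since
$\cA^{-1/2}|y| \le E^{1/2} + |f|/a$. If $m \ge 1$, so is the first, since
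$\cA^{1/2} \le r$. If $m = 0$, then $\cA = k^{-2}$, and the divergence condition
together with $u_r \in L^2$ gives $ru_r = -ik\int_0^r u_z(\tau)\,\tau\dd\tau$.
Hardy's inequality in the variable $r^2$ then shows that
$\|\cA^{1/2}u_r/r\|_{L^2} \le \|u_z\|_{L^2}$.
\end{proof}

\subsection{Choice of the exponent}\label{sec33}

The imaginary part of the integrand in the left-hand side of
\eqref{eq:identity} is $-(E\sin\alpha + Q|u_r|^2)$, where
\begin{equation}\label{eq:Q}
  Q \,=\, \frac{Z}{|\sigma|}\,\sin(\phi - \alpha)
  + \frac{H}{|\sigma|^2}\,\sin(2\phi - \alpha)\,.
\end{equation}
As $\alpha$ lies between $\phi$ and $\delta$, and the sine is concave on
$[0,\pi]$, we have
\begin{equation}\label{eq:sinalpha}
  \sin\alpha \,\ge\, \min(\sin\phi,\sin\delta) \,=\, a/\rho \,>\, 0\,.
\end{equation}
The following lemma is the heart of the proof, and assumption H2 is needed
nowhere else.

\begin{lem}\label{lem:choice}
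There exists $\lambda \in [0,1]$ such that $Q \ge -\frac12\sin\alpha$ on $\Rp$.
\end{lem}

\begin{proof}
At a point where $\phi \le \delta$, the inequality holds for every $\lambda$.
Indeed, at such a point $|\sigma| \ge M$ and $0 < \phi \le \alpha < \pi/2$. Both
angles in \eqref{eq:Q} therefore belong to $[-\alpha,\alpha]$, and
\eqref{eq:ZHbound} gives
\[
  |Q| \,\le\, \Bigl(\frac{\|rW'\|_{L^\infty} + 6}{M} + \frac{4}{M^2}\Bigr)
  \sin\alpha \,\le\, \frac12\sin\alpha\,.
\]

It remains to consider the set $I = \{r > 0 \,|\, \phi(r) > \delta\}$, which we
may assume to be nonempty. On $I$ we have
$\phi - \alpha = \lambda(\phi - \delta) \in [0,\pi)$, so the first term in
\eqref{eq:Q} is nonnegative, and $2\phi - \alpha \in (0,2\pi)$. We choose
$\lambda$ so that the second term is nonnegative as well. If $m = 0$ we take
$\lambda = 0$, which works since $H \ge 0$ and $2\phi - \alpha = \phi$. If
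$m \ge 1$, we define on $I$ the functions
\[
  \lambda_1 \,=\, \frac{\pi - \phi}{\phi - \delta}\,, \qquad
  \lambda_2 \,=\, \max\Bigl(0\,,\,1 - \frac{4k^2J}{m^2}\Bigr)^{1/2}\,.
\]
The function $\lambda_1$ is positive and nonincreasing. The function
$\lambda_2$ takes values in $[0,1]$, and it is nondecreasing by H2. We set
\begin{equation}\label{eq:lambda}
  \lambda \,=\, \sup_{\tau \in I}\,
  \min\bigl(\lambda_1(\tau),\lambda_2(\tau)\bigr) \,\in\, [0,1]\,.
\end{equation}
Fix $r \in I$. The minimum in \eqref{eq:lambda} is at most $\lambda_1(r)$ if
$\tau \ge r$, and at most $\lambda_2(r)$ if $\tau \le r$. Hence
\begin{equation}\label{eq:between}
  \min\bigl(\lambda_1(r),\lambda_2(r)\bigr) \,\le\, \lambda \,\le\,
  \max\bigl(\lambda_1(r),\lambda_2(r)\bigr)\,.
\end{equation}
On the other hand, since $4d(1-d) = 1 - \lambda^2$, the definitions of $\alpha$
and $H$ can be written as
\[
  2\phi - \alpha \,=\, \pi + (\lambda - \lambda_1)(\phi - \delta)\,, \qquad
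  H \,=\, \frac{m^2\cA\,\Omega'^2}{4}
  \Bigl(\lambda^2 - 1 + \frac{4k^2J}{m^2}\Bigr)\,.
\]
If $\lambda < \lambda_1(r)$, then $\sin(2\phi - \alpha) > 0$ at $r$, and
\eqref{eq:between} gives $\lambda \ge \lambda_2(r)$, so that $H(r) \ge 0$. If
$\lambda > \lambda_1(r)$, then $\sin(2\phi - \alpha) < 0$ at $r$, and
\eqref{eq:between} gives $\lambda_2(r) \ge \lambda > 0$, so that $H(r) \le 0$.
If $\lambda = \lambda_1(r)$, the sine vanishes. Thus $Q \ge 0$ on $I$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:main}}\label{sec34}

Let $\lambda$ be given by Lemma~\ref{lem:choice}. As $|u_r|^2 \le E$, we deduce
from \eqref{eq:sinalpha} that
\[
  E\sin\alpha + Q|u_r|^2 \,\ge\, \frac12\,E\sin\alpha \,\ge\,
  \frac{aE}{2\rho}\,.
\]
Moreover $a\rho \le M|\sigma|$ and $\rho \ge M$, so that
$1/|\sigma| \le M/(a\rho) \le a^{-1}(M/\rho)^{1/2}$. Lemma~\ref{lem:identity}
and the Cauchy-Schwarz inequality therefore give
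\[
  \frac{a}{2}\int_0^\infty \frac{E}{\rho}\,r\dd r \,\le\,
  \frac{7M^{1/2}}{a^2}\Bigl(\int_0^\infty \frac{E}{\rho}\,r\dd r\Bigr)^{1/2}
  \|f\|_{L^2}\,.
\]
The integral being finite, we conclude that
\[
  \|u_r/\rho\|_{L^2} \,\le\, M^{-1/2}\Bigl(\int_0^\infty \frac{E}{\rho}\,
  r\dd r\Bigr)^{1/2} \,\le\, 14\,a^{-3}\,\|f\|_{L^2}\,,
\]
which is \eqref{eq:main}. \qed

\end{document}
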